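\documentclass[twoside,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[top=2cm,bottom=2cm,left=2cm,right=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{case}{Case}
\newtheorem{remark}{Remark}[section]

\allowdisplaybreaks
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\bias}{\operatorname{bias}}
\newcommand{\sg}{\operatorname{sg}}
\DeclareMathOperator*{\avg}{avg}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\un}{\mathsf{u}}

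\title{\textbf{The inversion number and inversion diameter of almost all regular graphs: The counting bounds are tight}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
To invert a set of vertices in an oriented graph is to reverse every arc inside it. For a graph $G$,
let $\inv(G)$ be the least $k$ such that every orientation of $G$ can be made acyclic by $k$
inversions, and let $\diam(G)$ be the least $k$ such that every orientation can be turned into every
other by $k$ inversions. If $G$ is $\Delta$-regular, counting gives
$\inv(G)\ge\Delta/2-\log_2(\Delta+1)$ and $\diam(G)>\Delta/2$. For complete graphs both bounds are
too small by a factor of about two. We prove that for almost all $\Delta$-regular graphs, with $\Delta$
fixed and large, both are tight up to an absolute additive constant:
\[
 \inv(G)\le \Delta/2-\log_2\Delta+12,\qquad \diam(G)\le\lfloor\Delta/2\rfloor+5 .
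\]
In particular, the conjecture $\diam(G)\le\Delta$ of Havet, H\"orsch, and Rambaud holds for almost all
such graphs, with about half of the conjectured number of inversions.\\[0.2cm]
\textbf{2020 Mathematics Subject Classification.} 05C20; 05C80; 05C35.\\[0.2cm]
\textbf{Keywords.} Inversion number; Inversion diameter; Decycling family; Random regular graph; Entropy.
\end{abstract}

\section{Introduction}

An \emph{orientation} of a graph $G$ gives each edge one of its two directions. It is \emph{acyclic}
if all arcs point forward in some linear order of the vertices. Our graphs have vertex set
$[n]=\{1,\ldots,n\}$. We write $G_{n,\Delta}$ for a uniformly random simple $\Delta$-regular graph on
$[n]$. An event holds \emph{with high probability} if its probability tends to $1$ as $n\to\infty$,
with $\Delta$ fixed and $\Delta n$ even.

Let $D$ be an orientation of $G$. The \emph{inversion} of a set $X\subseteq[n]$ changes the direction
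of precisely those arcs that have both ends in $X$. The \emph{inversion number} $\inv(D)$ is the least
number of inversions that make $D$ acyclic, and $\inv(G)$ denotes its maximum over all orientations
of $G$. The \emph{inversion diameter} $\diam(G)$ is the maximum, over all pairs $D,D'$ of orientations
of $G$, of the least number of inversions that turn $D$ into $D'$. Thus the final orientation may be
chosen in the first parameter, and is prescribed in the second.

Inversions were introduced by Belkhechine \cite{Thesis} and studied by Belkhechine, Bouaziz,
Boudabbous, and Pouzet \cite{BBBP}; see Bang-Jensen, da Silva, and Havet \cite{BDH} for general
oriented graphs. One of the first questions in the subject was how accurate the obvious counting
argument is. It gives $\inv(K_n)\ge (n-1)/2-\log_2 n$ \cite{BBBP}. Belkhechine et al.\ conjectured that
the logarithmic term can be dropped, and proposed as a witness the tournament $Q_n$ that results from
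reversing the Hamiltonian path of a transitive tournament. Mao \cite{Mao} recently confirmed that
$\inv(Q_n)=\lfloor(n-1)/2\rfloor$, by a rank argument applied to each prescribed final order. Earlier,
Alon, Powierski, Savery, Scott, and Wilmer \cite{APSSW} and Aubian et al.\ \cite{Aubian} had used
random tournaments to show that $\inv(K_n)=(1+o(1))n$, which is twice the counting bound.

Havet, H\"orsch, and Rambaud \cite{HHR} began the study of the inversion diameter. They showed by
counting that it is at least half the maximum average degree. They also showed that it is at most
$2\Delta-1$ for graphs of maximum degree $\Delta\ge1$, and equal to $\Delta$ for balanced complete
multipartite graphs. This led them to the following conjecture.

\begin{conjecture}[Havet, H\"orsch, and Rambaud, \cite{HHR}]\label{conj}
Every graph $G$ of maximum degree $\Delta$ satisfies $\diam(G)\le\Delta$.
\end{conjecture}

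They came within a logarithmic term of this for bipartite graphs. Arana, Bellitto, Buffi\`ere, Chuet,
Pierron, and Reinald \cite{Arana} proved $\diam(G)\le\Delta+\lfloor\log_2\Delta\rfloor$ for all
triangle-free graphs. Bounds in terms of the number of edges and for planar graphs appear in
\cite{Bo,WangYang}.

Even for triangle-free regular graphs, these results leave a factor of two between the lower and upper
bounds. The value $\Delta$ is a natural limit for arguments that treat one vertex at a time. A family
of $k$ inversions gives each vertex $k$ bits, and the last vertex must satisfy $\Delta$ linear
equations in them.

Our main result closes this gap for almost all regular graphs, and determines both parameters up to
an additive constant.

\begin{theorem}\label{thm:main}
There is $\Delta_0$ such that for every fixed $\Delta\ge\Delta_0$, with high probability
$G=G_{n,\Delta}$ satisfies
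\[
 \frac{\Delta}{2}-\log_2(\Delta+1)\le\inv(G)\le\frac{\Delta}{2}-\log_2\Delta+12
\]
and
\[
 \left\lfloor\frac{\Delta}{2}\right\rfloor+1\le\diam(G)\le\left\lfloor\frac{\Delta}{2}\right\rfloor+5 .
\]
\end{theorem}

Only the graph is random here: the upper bounds hold for all of its orientations simultaneously.
So, for large $\Delta$, a typical regular graph has no counterpart of $Q_n$, in that none of its
orientations needs $\lfloor\Delta/2\rfloor$ inversions. The freedom to choose the final order saves
$\log_2\Delta+O(1)$ inversions. The theorem also proves Conjecture~\ref{conj} for almost all regular
graphs of each large degree, and shows that the average-degree bound of \cite{HHR} is best possible
up to an additive constant.

The proof uses two known tools. One is the edge--vertex entropy inequality for random regular graphs,
which goes back to a counting argument of Bollob\'as \cite{BollobasInd}; see Backhausz and Szegedy
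\cite{BS}. The other is the pinning lemma of Montanari \cite{Montanari} and of Raghavendra and Tan
\cite{RT}. Pinning was applied to spin systems on random regular graphs by Coja-Oghlan and Perkins
\cite{CP}. Our Lemma~\ref{lem:pair} is a second moment condition of the kind studied by Backhausz,
Bordenave, and Szegedy \cite{BBS}. The main task is to make such a condition work for all
$2^{\Delta n/2}$ orientations at once.

\section{The lower bound}

The lower bounds hold for every regular graph. The argument is the one used in \cite{BBBP,HHR}.

\begin{theorem}\label{thm:lower}
If $G$ is $\Delta$-regular and $\Delta\ge1$, then $\inv(G)\ge\Delta/2-\log_2(\Delta+1)$ and
$\diam(G)>\Delta/2$.
\end{theorem}

\begin{proof}
There are $2^{\Delta n/2}$ orientations and $2^{kn}$ sequences of $k$ vertex sets. For $k\ge1$, some
of these sequences have the same effect, since inverting the empty set or a single vertex changes
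nothing. Hence $k=\diam(G)$ satisfies $2^{kn}>2^{\Delta n/2}$.

An acyclic orientation is determined by its out-degrees, as one sees by repeatedly deleting a sink.
So there are at most $(\Delta+1)^n$ acyclic orientations, and $k=\inv(G)$ satisfies
$2^{kn}(\Delta+1)^n\ge2^{\Delta n/2}$.
\end{proof}

\section{The upper bound}

Throughout this section, $\Delta$ exceeds a sufficiently large absolute constant, $m=\Delta n/2$,
and $n$ is large in terms of all fixed parameters. Entropy $H$ and mutual information $I$ use natural
logarithms. We write $\un$ for the uniform distribution on a finite set $\Sigma$. For a distribution
$p$ on $\Sigma$, put
\[
 R(p)=\ln|\Sigma|-H(p).
\]
This is the relative entropy of $p$ with respect to $\un$. It is convex, and Pinsker's inequality
gives $\|p-\un\|_1^2\le2R(p)$. For random variables, $R(X)$ refers to the law of $X$, and
$R(X\mid W)=\ln|\Sigma|-H(X\mid W)$. The symbols $\avg_v$ and $\avg_{u,v}$ denote averages over $[n]$
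and $[n]^2$.

\subsection{Spins for an inversion family and a final order}

We use one of the following two choices of parameters, the first for the diameter and the second for
the inversion number:
\[
 \text{(A)}\quad L=1,\ \ r=\lfloor\Delta/2\rfloor;
 \qquad\qquad
 \text{(B)}\quad L=\Delta,\ \ r=\lceil\Delta/2-\log_2\Delta\rceil+6 .
\]
A \emph{spin} is an element $x=(\eps,z,\ell)$ of $\Omega=\{\pm1\}\times\FF_2^r\times[L]$. The pair
$(\eps,z)$ will specify the inverted sets that contain a vertex, and $\ell$ will specify its rough
position in the final order. Put $q=|\Omega|$, and define $g$ by
\[
 \ln q=\frac\Delta2\ln2+g .
\]
Then $g\le6$. Also $g\ge\frac12\ln2$ in (A), and $g\ge7\ln2$ in (B).

Let $\sg(\ell,\ell')$ be $1$ if $\ell\le\ell'$ and $-1$ otherwise. Define
\[
 \chi\bigl((\eps,z,\ell),(\eps',z',\ell')\bigr)=\eps\eps'(-1)^{z\cdot z'}\sg(\ell,\ell'),
 \qquad \calK=\{\chi,-\chi,\chi^{\mathsf T},-\chi^{\mathsf T}\},
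\]
where $\chi^{\mathsf T}(x,y)=\chi(y,x)$. A \emph{constraint system} on $G$ assigns a kernel
$\kappa_{uv}\in\calK$ to each edge, written as an ordered pair $(u,v)$. Writing the pair in the other
order transposes the kernel. A configuration $\sigma\in\Omega^n$ \emph{satisfies} this edge if
$\kappa_{uv}(\sigma_u,\sigma_v)=1$. Most of the paper is devoted to the following statement.

\begin{proposition}\label{prop:almost}
Fix $\xi\in(0,1)$ and one of the choices {\rm(A)}, {\rm(B)}. With high probability, every constraint
system on $G_{n,\Delta}$ has a configuration that satisfies all but at most $2\xi m+1$ edges.
\end{proposition}

We first record some properties of a kernel $\kappa\in\calK$. Changing the sign $\eps$ shows that
each row and each column of $\kappa$ sums to zero. For $x=(\eps,z,\ell)$, put
$j(x)=\ell+L\one_{\{\eps=-1\}}\in\mathbb Z_{2L}$, and let $|\cdot|$ denote cyclic distance from $0$ in
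$\mathbb Z_{2L}$. For two spins $x,x'$ and a uniformly random spin $y$, averaging over the coordinates
of $y$ gives
\begin{equation}\label{eq:gram}
 \EE_y\,\kappa(x,y)\kappa(x',y)=\one_{\{z=z'\}}\Bigl(1-\frac{2|j(x)-j(x')|}{L}\Bigr).
\end{equation}
Indeed, the two $\sg$ factors disagree for exactly $\max\{\ell,\ell'\}-\min\{\ell,\ell'\}$ of the $L$
levels. Changing one sign $\eps$ replaces the cyclic distance $t$ by $L-t$, and so negates both sides.

For $f:\Omega\to\mathbb R$, write $(\kappa f)(y)=\sum_xf(x)\kappa(x,y)$. Let $\|\cdot\|$ denote the
$L^2$ norm with respect to the uniform probability measure. The matrix in \eqref{eq:gram} has at most
$2L$ nonzero entries in each row, all in $[-1,1]$. Therefore
\begin{equation}\label{eq:norm}
 \|\kappa f\|^2\le2L\sum_xf(x)^2 .
\end{equation}

Now let $p$ be a distribution on $\Omega$, and fix a threshold $\rho\ge e^2/q$. Call $x$ \emph{heavy}
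if $p(x)>\rho$, and let $\theta(p)$ be the total mass of the heavy spins. Write
$p-\un=p^\sharp+p^\flat$, where $p^\sharp$ is supported on the heavy spins and $p^\flat$ on the others.
Then
\begin{equation}\label{eq:split}
 \|p^\sharp\|_1\le\theta(p)\le\frac{R(p)}{\ln(q\rho)-1},
 \qquad \sum_xp^\flat(x)^2\le2\rho R(p).
\end{equation}
To see this, write $R(p)=q^{-1}\sum_x\varphi(qp(x))$, where $\varphi(t)=t\ln t-t+1\ge0$. The first
bound follows from $\varphi(t)\ge t(\ln t-1)$. The second follows from
$\varphi(t)\ge(t-1)^2/(2q\rho)$ for $0\le t\le q\rho$, which holds because $\varphi''(t)=1/t$.

\subsection{The information carried by one edge}

A satisfied edge with uniformly distributed ends has mutual information at least $\ln2$. The next
lemma bounds the shortfall when the ends are not uniform.

\begin{lemma}\label{lem:single}
Let $\kappa\in\calK$, and let $X,Y$ be random spins with $\kappa(X,Y)=1$ and $R(X)\ge R(Y)$. Put
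$s=\min\{1,R(Y)\}$. Then
\[
 \ln2-I(X;Y)\le\frac{R(X)}{\Delta^2}+\min\Bigl\{s,\ \frac{48R(X)}{\Delta}\sqrt s\Bigr\}.
\]
\end{lemma}

\begin{proof}
Given $X$, the spin $Y$ has at most $q/2$ possible values, so $I(X;Y)\ge\ln2-R(Y)$. Since also
$I(X;Y)\ge0$, the left side is at most $s$.

Let $p,p'$ be the laws of $X,Y$, and put $b=|\sum_{x,y}p(x)p'(y)\kappa(x,y)|$. The event
$\{\kappa=1\}$ has probability $1$ under the joint law, and at most $(1+b)/2$ under $p\otimes p'$.
Hence $I(X;Y)\ge\ln(2/(1+b))\ge\ln2-b$.

As the row and column sums of $\kappa$ vanish, we may replace $p,p'$ by $p-\un,p'-\un$ in the
definition of $b$. Split both at $\rho=q^{-3/4}$. By \eqref{eq:norm}, \eqref{eq:split}, and
Cauchy--Schwarz, the term involving the two $\flat$ parts has absolute value at most
$\rho\sqrt{8qLR(X)R(Y)}\le R(X)/\Delta^2$. Since $\ln(q\rho)-1\ge\Delta/12$, the other terms
contribute at most
\[
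 \theta(p)\|p'-\un\|_1+\theta(p')\|p-\un\|_1
 \le\frac{24}{\Delta}\Bigl(R(X)\sqrt s+R(Y)\sqrt{\min\{1,R(X)\}}\Bigr)
 \le\frac{48R(X)}{\Delta}\sqrt s .
\]
The last step holds because $t/\sqrt{\min\{1,t\}}$ is increasing in $t$.
\end{proof}

We need a similar estimate for two configurations on the same edge. This is where the values of $r$
and $L$ matter. We begin with an entropy bound.

\begin{lemma}\label{lem:code}
Let $\kappa\in\calK$ and $\rho=\Delta^{-10}$. Every distribution $p$ on $\Omega$ satisfies
\[
 H(p)\le(1-\theta(p))\ln q+\frac{\Delta}{90}\bigl(1-\|\kappa p\|^2\bigr)+g-\frac15 .
\]
\end{lemma}

\begin{proof}
Put $\zeta=1-\|\kappa p\|^2$, and let $X=(\eps,z,\ell)$ have law $p$. The average of \eqref{eq:gram}
over two independent samples from $p$ is $1-\zeta$. So there is a fixed spin $x^*$, with middle
coordinate $z^*$, such that
\begin{equation}\label{eq:centre}
 \PP(z\ne z^*)+\frac2L\,\EE|J|\le\zeta,
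\end{equation}
where $J=j(X)-j(x^*)$ if $z=z^*$, and $J=0$ otherwise.

Let $U=0$ if $z=z^*$, let $U=1$ if $z\ne z^*$ and $X$ is heavy, and let $U=2$ in the remaining case.
When $U=0$, the value of $J$ determines $X$. There are at most $\Delta^{10}$ heavy spins, and
$\PP(U=2)\le1-\theta(p)$. Thus
\[
 H(X)\le H(U)+H(J)+10\zeta\ln\Delta+(1-\theta(p))\ln q .
\]
We apply the inequality $H(Z)\le\ln\sum_te^{-f(t)}+\EE f(Z)$, which holds for every real function
$f$, together with \eqref{eq:centre}. Taking $f(t)=\one_{\{t\ne0\}}\ln\Delta$ gives
$H(U)\le2/\Delta+\zeta\ln\Delta$. In (A), the same choice gives $H(J)\le1/\Delta+\zeta\ln\Delta$. In
(B), taking $f(t)=|t|/50$ gives $H(J)\le\ln101+\Delta\zeta/100$. The lemma follows for large $\Delta$,
because $0<\frac12\ln2-\frac15$ and $\ln101<7\ln2-\frac15$.
\end{proof}

\begin{lemma}\label{lem:pair}
Let $\kappa\in\calK$. Let $(X,X')$ and $(Y,Y')$ be independent pairs of spins with laws $\omega$ and
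$\omega'$, and suppose that each of the four spins is uniform. Then
$b=|\EE\,\kappa(X,Y)\kappa(X',Y')|$ satisfies
\[
 \ln(1+b)\le(1-\Delta^{-3})\,\frac{R(\omega)+R(\omega')}{\Delta}.
\]
\end{lemma}

\begin{proof}
Let $p_x$ be the law of $X'$ given $X=x$, and let $p'_y$ be the law of $Y$ given $Y'=y$. Then
$R(\omega)=\EE R(p_X)$ and $R(\omega')=\EE R(p'_{Y'})$. Put $d=(R(\omega)+R(\omega'))/2$, so that
$d\le\ln q\le\Delta$. Define
\[
 A(x,y)=(\kappa p_x)(y),\qquad B(x,y)=(\kappa^{\mathsf T}p'_y)(x).
\]
Conditioning on the uniform pair $(X,Y')$ gives $b=|\EE\,A(X,Y')B(X,Y')|$.

Split every $p_x$ and $p'_y$ at $\rho=\Delta^{-10}$. Since $\kappa\un=\kappa^{\mathsf T}\un=0$, this
gives decompositions $A=A^\sharp+A^\flat$ and $B=B^\sharp+B^\flat$. Put $\theta=\EE\theta(p_X)$ and
$\theta'=\EE\theta(p'_{Y'})$. By \eqref{eq:norm} and \eqref{eq:split},
\[
 |A^\sharp(x,y)|\le\theta(p_x),\qquad \|A^\sharp\|^2\le\theta\le R(\omega),\qquad
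 \|A^\flat\|^2\le4\Delta^{-9}R(\omega),
\]
and similarly for $B$, with $|B^\sharp(x,y)|\le\theta(p'_y)$. The product $A^\sharp B^\sharp$
contributes at most $\theta\theta'$, as $X$ and $Y'$ are independent. Applying Cauchy--Schwarz to the
other three products yields $b\le\theta\theta'+\Delta^{-4}d$. Set
\[
 w=\sqrt{\max\{0,\ b-\Delta^{-4}d\}} .
\]
Then $w\le(\theta+\theta')/2$ and $w^2\le b\le w^2+\Delta^{-4}d$. It therefore suffices to prove
\begin{equation}\label{eq:goal}
 \frac\Delta2\ln(1+w^2)\le(1-\Delta^{-2})\,d .
\end{equation}

\begin{case}
$w\le1/2$.
\end{case}

The left side of \eqref{eq:goal} is at most $\Delta w/4$. By \eqref{eq:split},
$d\ge w(\ln q-10\ln\Delta-1)\ge0.3\,\Delta w$. So \eqref{eq:goal} holds.

\begin{case}
$w>1/2$.
\end{case}

Put $t=1-w$. We have $(\|A\|^2+\|B\|^2)/2\ge b\ge1-2t$. Apply Lemma~\ref{lem:code} to each $p_x$ with
kernel $\kappa$ and to each $p'_y$ with kernel $\kappa^{\mathsf T}$, and average. This gives
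$\ln q-d\le t\ln q+\Delta t/45+g-1/5$. Hence
\[
 d\ge\frac\Delta2w\ln2-\Bigl(g+\frac{\Delta}{45}\Bigr)t+\frac15
 \ge\frac\Delta2\Bigl(w\ln2-\frac t{20}\Bigr)+\frac15 .
\]
On the other hand, concavity of the logarithm gives
\[
 \ln(1+w^2)\le\ln2-\frac{1-w^2}{2}=w\ln2-t\Bigl(\frac{1+w}{2}-\ln2\Bigr)\le w\ln2-\frac t{20}.
\]
So the left side of \eqref{eq:goal} is at most $d-1/5$. Since $d\le\Delta$, this proves
\eqref{eq:goal}.
\end{proof}

\subsection{Two properties of a random regular graph}

Let $(u_1,v_1,\ldots,u_m,v_m)$ be a uniformly random sequence in which each element of $[n]$ occurs
$\Delta$ times. Let $G$ be the multigraph with edges $(u_i,v_i)$. The probability that $G$ is simple
is bounded away from zero, and conditionally on this event $G$ is distributed as $G_{n,\Delta}$
\cite{BollobasConf}. So it is enough to work in this model.

Fix the constant $\beta=1/40000$.

\begin{lemma}\label{lem:sparse}
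There is $\alpha_0\in(0,1)$, depending only on $\Delta$, such that with high probability every set $X$
of at most $\alpha_0n$ vertices spans at most $(1+\beta/2)|X|$ edges.
\end{lemma}

\begin{proof}
Let $1\le k\le\alpha_0n$ and $j=\lfloor(1+\beta/2)k\rfloor+1$. If $\alpha_0$ is small, the expected
number of $k$-sets that span at least $j$ edges is at most
\[
 \binom nk\binom mj\Bigl(\frac kn\Bigr)^{2j}
 \le\Bigl(\frac{en}k\Bigr)^k\Bigl(\frac{e\Delta k}{2n}\Bigr)^j
 \le\Bigl(C_\Delta\,(k/n)^{\beta/2}\Bigr)^k,
\]
where $C_\Delta$ depends only on $\Delta$. If also $C_\Delta\alpha_0^{\beta/2}\le1/2$, the sum over $k$
tends to zero.
\end{proof}

The next lemma combines the edge--vertex entropy inequality with pinning. The distribution of $\sigma$
is allowed to depend on $G$.

\begin{lemma}\label{lem:entropy}
For every finite set $\Sigma$ and every $\eta>0$ there is $K=K(\Sigma,\eta,\Delta)$ such that, with
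high probability, $G$ has the following property. For every random element $\sigma$ of $\Sigma^n$,
there is a set $P$ of at most $K$ vertices such that $W=(\sigma_v)_{v\in P}$ satisfies
\begin{gather}
 \avg_{u,v}I(\sigma_u;\sigma_v\mid W)\le\eta^2,\label{eq:pin}\\
 H(\sigma)\le\sum_vH(\sigma_v\mid W)-\sum_{uv\in E(G)}I(\sigma_u;\sigma_v\mid W)+\eta n.\label{eq:bethe}
\end{gather}
\end{lemma}

\begin{proof}
Choose $k$ with $\Delta(|\Sigma|^2\ln(k+1)+2)/k\le\eta/2$. For a colouring
$\tau\in(\Sigma^k)^n$, let $a_\tau$ be the empirical distribution of the $n$ colours $\tau_v$, and let
$b_\tau$ be that of the $m$ pairs $(\tau_{u_i},\tau_{v_i})$.

At most $e^{nH(a)}$ colourings have $a_\tau=a$. For each of them, the colours of
$u_1,v_1,\ldots,u_m,v_m$ form a uniformly random sequence with empirical distribution $a$. There are
at least $n^{-O(1)}e^{2mH(a)}$ such sequences, and at most $e^{mH(b)}$ of them give $b_\tau=b$. There
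are only $n^{O(1)}$ possible pairs $(a,b)$. By Markov's inequality, with high probability each pair is
realized by at most
\[
 n^{O(1)}\exp\bigl(mH(b)-(\Delta-1)nH(a)\bigr)
\]
colourings. Fix a graph for which this holds. Then every random colouring $\tau$ satisfies
\begin{equation}\label{eq:types}
 H(\tau)\le m\,\EE H(b_\tau)-(\Delta-1)n\,\EE H(a_\tau)+O(\ln n).
\end{equation}

For a random $\sigma\in\Sigma^n$, put $\iota(\sigma)=\avg_{u,v}I(\sigma_u;\sigma_v)$ and
\[
 \Phi(\sigma)=\sum_vH(\sigma_v)-\sum_{uv\in E(G)}I(\sigma_u;\sigma_v)
 =\sum_{uv\in E(G)}H(\sigma_u,\sigma_v)-(\Delta-1)\sum_vH(\sigma_v).
\]
Let $\tau$ consist of $k$ independent copies of $\sigma$, so that $H(\tau)=kH(\sigma)$. The
distribution $\EE b_\tau$ is the law of $(\tau_{u_i},\tau_{v_i})$ for an independent uniform
$i\in[m]$. Given $i$, this is a sequence of $k$ independent, identically distributed elements of
$\Sigma^2$. All its information about $i$ is therefore contained in its histogram, which takes at most
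$(k+1)^{|\Sigma|^2}$ values. By concavity of entropy,
\[
 \EE H(b_\tau)\le H(\EE b_\tau)\le\frac km\sum_{uv\in E(G)}H(\sigma_u,\sigma_v)+|\Sigma|^2\ln(k+1).
\]
By Pinsker's inequality, each coordinate of $a_\tau$ has variance at most
$\avg_{u,v}\sqrt{I(\tau_u;\tau_v)}\le\sqrt{k\iota(\sigma)}$. Entropy is uniformly continuous, so there
is $\iota_0=\iota_0(k,\Sigma)>0$ such that $\iota(\sigma)\le\iota_0$ implies
\[
 \EE H(a_\tau)\ge H(\EE a_\tau)-1\ge\frac kn\sum_vH(\sigma_v)-1 .
\]
In this case \eqref{eq:types} gives $H(\sigma)\le\Phi(\sigma)+\eta n/2$. In every case
$H(\sigma)\le\Phi(\sigma)+m\ln|\Sigma|$. Thus, with $C=\Delta\ln|\Sigma|/\iota_0$, every $\sigma$
satisfies
\begin{equation}\label{eq:unpinned}
 H(\sigma)\le\Phi(\sigma)+\bigl(\eta/2+C\iota(\sigma)\bigr)n .
\end{equation}

Finally, choose $K$ so that $\ln|\Sigma|/K\le\eta^2$ and $C\ln|\Sigma|/K\le\eta/4$. For any vertices
$u,w_1,\ldots,w_K$, the chain rule gives
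\[
 \sum_{j=1}^KI(\sigma_u;\sigma_{w_j}\mid\sigma_{w_1},\ldots,\sigma_{w_{j-1}})\le\ln|\Sigma| .
\]
Averaging over all these vertices, we find a set $P=\{w_1,\ldots,w_{j-1}\}$ for which the left side of
\eqref{eq:pin} is at most $\ln|\Sigma|/K$. Apply \eqref{eq:unpinned} to the law of $\sigma$ given each
value of $W$, and average. Since $H(\sigma)\le H(\sigma\mid W)+K\ln|\Sigma|$, we obtain
\eqref{eq:bethe}.
\end{proof}

\subsection{Large sets of solutions}

From now on, assume that the conclusion of Lemma~\ref{lem:sparse} holds. Put
\[
 \alpha=\frac{\alpha_0}{\Delta^2},\qquad \delta_0=\frac{\alpha^2}{5q^2\Delta^3},\qquad C_1=\frac{16}\beta .
\]
Consider a constraint system and a set $F\subseteq E(G)$. A \emph{solution} is a configuration that
satisfies every edge of $F$. The three lemmas in this subsection hold simultaneously for all
constraint systems and all $F$, because they use $G$ only through Lemmas~\ref{lem:sparse}
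and~\ref{lem:entropy}.

\begin{lemma}\label{lem:local}
If $\sigma$ is a random solution with $\avg_vR(\sigma_v)\le\alpha$, then
\[
 \sum_{uv\in F}\bigl(\ln2-I(\sigma_u;\sigma_v)\bigr)\le(1-\beta/4)\sum_vR(\sigma_v).
\]
\end{lemma}

\begin{proof}
Write $R_v=R(\sigma_v)$, $s_v=\min\{1,R_v\}$, and $a_v=48R_v/\Delta$. The set
$X=\{v:R_v>\Delta^{-2}\}$ has at most $\alpha_0n$ vertices.

Consider an edge $uv\in F$ with $R_u\ge R_v$, and apply Lemma~\ref{lem:single}. If $v\notin X$, the
edge contributes at most $49R_u/\Delta^2$ to the left side. Otherwise both ends lie in $X$, and it
contributes at most
\[
 \frac{R_u}{\Delta^2}+\min\{s_v,a_u\sqrt{s_v}\}\le\frac{R_u}{\Delta^2}+(1-\beta)s_v+\min\{\beta,a_u^2\}.
\]
Here we used $s_v\le1$ and $a_u\sqrt{s_v}\le(s_v+a_u^2)/2$. Applying Lemma~\ref{lem:sparse} to the
sets $\{v\in X:s_v>t\}$ and integrating over $t\in[0,1]$ gives
\[
 \sum_{uv\in E(G[X])}\min\{s_u,s_v\}\le(1+\beta/2)\sum_vs_v .
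\]
The sum in the lemma is therefore at most
\[
 \sum_v\Bigl((1-\beta/2)s_v+\Delta\min\{\beta,a_v^2\}+\frac{49R_v}{\Delta}\Bigr).
\]
If $R_v\le4$, then $\Delta a_v^2=O(R_v/\Delta)$, so the summand is at most
$(1-\beta/2+O(1/\Delta))R_v$. If $R_v>4$, then $s_v\le R_v/4$ and
$\Delta\min\{\beta,a_v^2\}\le\Delta\sqrt\beta\,a_v\le R_v/4$. In both cases the summand is at most
$(1-\beta/4)R_v$.
\end{proof}

Let $S$ be a nonempty set of solutions, and let $\sigma$ be uniform on $S$. Define
\begin{align*}
 \delta(S)&=\frac1n\ln\frac{q^n2^{-|F|}}{|S|},&
 \bar R(S)&=\avg_vR(\sigma_v),\\
 \bias(S)&=\avg_{u,v}\max_{\kappa\in\calK}\bigl|\EE\,\kappa(\sigma_u,\sigma_v)\bigr|,&
 \psi(S)&=\avg_{u,v}\bigl\|\operatorname{law}(\sigma_u,\sigma_v)-\un\bigr\|_1 .
\end{align*}
The \emph{deficit} $\delta(S)$ compares $|S|$ with the number of solutions there would be if each edge
halved their number. Call $S$ \emph{$t$-clean} if every nonempty $A\subseteq S$ with $\bar R(A)>\alpha$
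has $\delta(A)\ge t$.

We first show that a clean set with small deficit has small bias. It will be important that the bound
is linear in the deficit.

\begin{lemma}\label{lem:bias}
Fix $\eta\in(0,1)$. With high probability, every $(\delta_0/2)$-clean set $S$ of solutions with
$\delta(S)\le\delta_0/4$ satisfies
\[
 \max\{\bias(S),\ \psi(S)^2\}\le C_1\bigl(\delta(S)+3\eta\bigr).
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:entropy} with $\Sigma=\Omega$ to a uniform element $\sigma$ of $S$, and put
$R_W=\avg_vR(\sigma_v\mid W)$. Given $W=w$, the configuration $\sigma$ is uniform on a subset $S_w$ of
$S$. If $\bar R(S_w)>\alpha$, then cleanliness gives $|S_w|\le e^{-\delta_0n/4}|S|$. As $W$ takes at
most $q^K$ values, the values of this kind have total probability $o(1)$. For all other values,
Lemma~\ref{lem:local} applies. Hence
\[
 \sum_{uv\in F}I(\sigma_u;\sigma_v\mid W)\ge|F|\ln2-(1-\beta/4)nR_W-\eta n .
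\]
Insert this in \eqref{eq:bethe}, and discard the edges outside $F$. The result is
$R_W\le(4/\beta)(\delta(S)+2\eta)$.

If $X,Y$ are independent spins with laws $p,p'$, then the vanishing row and column sums give
$|\EE\,\kappa(X,Y)|\le\|p-\un\|_1\|p'-\un\|_1\le R(X)+R(Y)$. Use this conditionally on $W$, and bound
the distance from conditional independence by Pinsker's inequality and \eqref{eq:pin}. We get
$\bias(S)\le2R_W+2\eta$. Also, by Pinsker's inequality and convexity,
\[
 \psi(S)^2\le2\avg_{u,v}R\bigl((\sigma_u,\sigma_v)\mid W\bigr)\le4R_W+2\eta^2 .
\]
Both bounds in the lemma follow.
\end{proof}

To \emph{clean} a set of solutions, delete a nonempty subset $A$ with $\bar R(A)>\alpha$ and
$\delta(A)<\delta_0$, and repeat for as long as such a subset exists. What remains is
$\delta_0$-clean. The second moment condition shows that little is lost.

\begin{lemma}\label{lem:clean}
There is $\psi_0>0$, depending only on $\Delta$, such that the following holds with high probability.
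If $S$ is a set of solutions with $\delta(S)\le\delta_0$ and $\psi(S)\le\psi_0$, then any cleaning of
$S$ deletes less than half of it.
\end{lemma}

\begin{proof}
We first extend Lemma~\ref{lem:pair} to nonuniform spins. For a distribution $\omega$ on $\Omega^2$,
let $M(\omega)$ be the sum of the $\ell_1$ distances of its two marginals from $\un$. Let
$\pi_\kappa(\omega,\omega')$ be the probability that $\kappa(X,Y)=\kappa(X',Y')=1$, where $(X,X')$ and
$(Y,Y')$ are independent with laws $\omega$ and $\omega'$. When $M(\omega)=M(\omega')=0$, we have
$4\pi_\kappa\le1+b$, with $b$ as in Lemma~\ref{lem:pair}. By that lemma, continuity, and compactness,
there is $Q=Q(\Delta)$ such that for all $\omega,\omega'$ and $\kappa\in\calK$,
\begin{equation}\label{eq:robust}
 \ln\max\{1,4\pi_\kappa(\omega,\omega')\}
 \le(1-\Delta^{-3})\frac{R(\omega)+R(\omega')}{\Delta}+\frac{\delta_0}{\Delta}
 +Q\bigl(M(\omega)+M(\omega')\bigr).
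\end{equation}

Suppose that the deleted sets $A_1,A_2,\ldots$ cover at least half of $S$. Choose an index $J$ with
probability proportional to $|A_J|$, and then choose $\sigma,\sigma'$ independently and uniformly from
$A_J$. Each of $\sigma,\sigma'$ is uniform on the union of the deleted sets, and
\begin{equation}\label{eq:pairlower}
 H(\sigma,\sigma')\ge H(\sigma)+H(\sigma'\mid J)\ge2\bigl(n\ln q-|F|\ln2\bigr)-2\delta_0n-\ln2 .
\end{equation}
Apply Lemma~\ref{lem:entropy} to $(\sigma,\sigma')$, with $\Sigma=\Omega^2$ and with $\delta_0$ in
place of $\eta$. It gives a variable $W$ with at most $q^{2K}$ values, where $K$ depends only on
$\Delta$. Let $\omega_v$ be the conditional law of $(\sigma_v,\sigma'_v)$ given $W$, and put
$R_2=\avg_v\EE R(\omega_v)$ and $M=\avg_v\EE M(\omega_v)$.

Both configurations satisfy each edge $uv\in F$. So, given a value of $W$, the mutual information of
$(\sigma_u,\sigma'_u)$ and $(\sigma_v,\sigma'_v)$ is at least
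$-\ln\pi_{\kappa_{uv}}(\omega_u,\omega_v)$. Now \eqref{eq:bethe} and \eqref{eq:robust} give
\[
 H(\sigma,\sigma')\le2\bigl(n\ln q-|F|\ln2\bigr)+\Bigl(-\Delta^{-3}R_2+\tfrac32\delta_0+Q\Delta M\Bigr)n .
\]
Comparing this with \eqref{eq:pairlower}, we obtain
\begin{equation}\label{eq:compare}
 \Delta^{-3}R_2\le4\delta_0+Q\Delta M .
\end{equation}

We next bound $R_2$ from below. Let $p_{j,v}$ be the law of $\sigma_v$ given $J=j$. Every distribution
$p$ on $\Omega$ satisfies $R(p)\le q\sum_x(p(x)-1/q)^2$, so
\[
 \avg_v\Bigl(\PP(\sigma_v=\sigma'_v)-\frac1q\Bigr)
 =\EE\avg_v\sum_x\Bigl(p_{J,v}(x)-\frac1q\Bigr)^2\ge\frac{\EE\bar R(A_J)}{q}\ge\frac\alpha q .
\]
Pinsker's inequality and convexity give $R_2\ge2\alpha^2/q^2$. Hence the left side of
\eqref{eq:compare} is at least $10\delta_0$.

It remains to bound $M$. Fix a value $w$ of $W$. For each $v$, choose $f_v:\Omega\to[-2,2]$ with mean
zero under $\un$ and with
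$\EE[f_v(\sigma_v)\mid W=w]=\|\operatorname{law}(\sigma_v\mid W=w)-\un\|_1$. Put
$Z=\avg_vf_v(\sigma_v)$. If $\sigma$ were uniform on $S$, we would have $\EE Z^2\le4\psi(S)$. It is
uniform on at least half of $S$, so $\EE Z^2\le8\psi_0$. Therefore
\[
 \PP(W=w)\avg_v\|\operatorname{law}(\sigma_v\mid W=w)-\un\|_1=\EE\bigl[Z\one_{\{W=w\}}\bigr]\le\sqrt{8\psi_0}.
\]
Summing over $w$, and arguing in the same way for $\sigma'$, gives $M\le2q^{2K}\sqrt{8\psi_0}$. If
$\psi_0$ is small enough, then $Q\Delta M\le\delta_0$, which contradicts \eqref{eq:compare}.
\end{proof}

\subsection{Imposing the edges one at a time}

\begin{proof}[Proof of Proposition~\ref{prop:almost}]
Put $T=\xi^{-2}16^{1/\xi}$ and $N=\lfloor\delta_0n/2\rfloor$. For each sequence
$(\kappa_1,\ldots,\kappa_m)\in\calK^m$, we run the following process. Start with $F=\varnothing$ and
$S=\Omega^n$. For $i=1,\ldots,\lfloor(1-\xi)m\rfloor$, reveal the edge $(u_i,v_i)$, give it the kernel
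$\kappa_i$, and perform two steps.
\begin{enumerate}
\item Let $\sigma$ be uniform on $S$. If $|\EE\,\kappa_i(\sigma_{u_i},\sigma_{v_i})|>T\bias(S)$,
\emph{skip} the edge. Otherwise \emph{impose} it: add it to $F$, and keep only those members of $S$
that satisfy it.
\item If $N$ divides $i$, clean $S$, always deleting the first eligible subset in some fixed order.
\end{enumerate}
The process stops early if $S$ becomes empty.

We first show that few edges are skipped. Before the $i$th edge is revealed, $S$ depends only on the
kernels and the earlier edges. By Markov's inequality, at most $n^2/T$ ordered pairs would be skipped.
At least $\xi\Delta n+2$ entries of the random sequence are still unrevealed, so each ordered pair has
conditional probability at most $\Delta^2/(\xi\Delta n)^2$. The conditional probability of a skip is
therefore at most $1/(\xi^2T)$. It follows that the probability of at least $\xi m$ skips is at most
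\[
 2^m(\xi^2T)^{-\xi m}=8^{-m}.
\]
There are $4^m$ sequences of kernels. So with high probability, fewer than $\xi m$ edges are skipped
for every one of them.

We now show that $S$ never becomes empty. Choose $\eta\in(0,1)$ so small that
$\lambda=4\eta\,e^{TC_1\Delta}$ satisfies
\[
 \lambda\le\delta_0/4,\qquad C_1\lambda\le\psi_0^2,\qquad TC_1\lambda\le1/2 .
\]
Assume that the conclusions of Lemmas~\ref{lem:bias} and~\ref{lem:clean} hold for this $\eta$. We
claim that after $h$ edges have been imposed and $j$ cleanings have been performed, $S$ is nonempty
and $(\delta_0/2)$-clean, and
\begin{equation}\label{eq:induct}
 \delta(S)+3\eta\le\Bigl(3\eta+\frac{j\ln2}{n}\Bigr)\Bigl(1+\frac{2TC_1}{n}\Bigr)^h .
\end{equation}
Since $h\le m$ and $j\le m/N=O(1)$, the right side is at most $\lambda$ for large $n$.

Initially $\delta(S)=0$. Moreover, subadditivity of entropy gives $\delta(A)\ge\bar R(A)$ for every
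nonempty $A\subseteq\Omega^n$ when $F=\varnothing$. As $\delta_0<\alpha$, the initial set is
$\delta_0$-clean.

Suppose that the claim holds so far, and that an edge is imposed. Write $t=\delta(S)+3\eta$.
Lemma~\ref{lem:bias} gives $0\le T\bias(S)\le TC_1t\le1/2$. So a fraction at least $(1-TC_1t)/2$ of $S$
survives, and the deficit grows by at most
\[
 -\frac1n\ln(1-TC_1t)\le\frac{2TC_1t}{n}.
\]
This preserves \eqref{eq:induct}. The deficit of any fixed set of surviving configurations decreases
by $(\ln2)/n$ when an edge is imposed. At most $N$ edges have been imposed since the last cleaning, or
since the start if there has been none, and at that time $S$ was $\delta_0$-clean. Hence the new set is
$(\delta_0/2)$-clean.

Suppose instead that a cleaning is performed. Lemma~\ref{lem:bias} gives $\psi(S)\le\psi_0$. By
Lemma~\ref{lem:clean}, more than half of $S$ remains, so the deficit grows by at most $(\ln2)/n$. This
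preserves \eqref{eq:induct} and completes the induction.

Thus, with high probability, the final set $S$ is nonempty for every sequence of kernels. Each of its
members satisfies all edges except possibly the skipped ones and the last
$m-\lfloor(1-\xi)m\rfloor$ edges. There are at most $2\xi m+1$ such edges.
\end{proof}

\subsection{Three further inversions for the remaining edges}

The unsatisfied edges lie in a very sparse subgraph. Bounds of the following kind were obtained for
planar graphs of large girth in \cite{HHR,Arana}. We include a short proof of the version we need.

\begin{lemma}\label{lem:repair}
Let $\Gamma$ be a simple graph in which every nonempty vertex set $Y$ spans fewer than $6|Y|/5$ edges.
For every $\pi:E(\Gamma)\to\FF_2$, there are nonzero vectors $\mathbf y_v\in\FF_2^3$ such that
$\mathbf y_u\cdot\mathbf y_v=\pi(uv)$ for every edge $uv$.
\end{lemma}

\begin{proof}
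We use induction on the number of vertices. Prescribing the inner product with one nonzero vector
defines an affine plane in $\FF_2^3$, and this plane contains at least three nonzero vectors. So a
vertex of degree at most one can be deleted and then restored.

Suppose that the minimum degree is at least two, and let $n_2$ be the number of vertices of degree
two. If no two of them were adjacent, we would have $|E(\Gamma)|\ge2n_2$ and
$2|E(\Gamma)|\ge3|V(\Gamma)|-n_2$. These give $5|E(\Gamma)|\ge6|V(\Gamma)|$, a contradiction. So there
are adjacent vertices $u,v$ of degree two.

Apply induction to $\Gamma-u-v$. Let $Y_u$ be the set of nonzero vectors that satisfy the condition on
the edge at $u$ other than $uv$, and define $Y_v$ in the same way. The differences of the vectors in
each set span a plane. If the inner product were constant on $Y_u\times Y_v$, these two planes would
be orthogonal, which is impossible in $\FF_2^3$. Hence some choice gives the value $\pi(uv)$.
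\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bounds are given by Theorem~\ref{thm:lower}. Put $\xi=\alpha_0/(4\Delta)$. With high
probability, $G$ satisfies the conclusion of Lemma~\ref{lem:sparse}, and that of
Proposition~\ref{prop:almost} for both (A) and (B).

Vectors $\mathbf x_v\in\FF_2^k$ describe $k$ inversions, the $i$th of which inverts the set of vertices
whose $i$th coordinate is $1$. An edge $uv$ ends up reversed exactly when
$\mathbf x_u\cdot\mathbf x_v=1$. Given a spin $\sigma_v=(\eps_v,z_v,\ell_v)$, define
$\mathbf x_v\in\FF_2^{r+2}$ to be $(z_v,1,0)$ if $\eps_v=1$, and $(z_v,0,1)$ if $\eps_v=-1$. Then
\begin{equation}\label{eq:decode}
 \chi(\sigma_u,\sigma_v)=-(-1)^{\mathbf x_u\cdot\mathbf x_v}\sg(\ell_u,\ell_v).
\end{equation}
Write each edge as $(u,v)$ with $u<v$. For an orientation $D$, let $D_{uv}=1$ if $u\to v$, and
$D_{uv}=-1$ otherwise.

For the diameter, let $D,D'$ be two orientations. Use (A) and the kernels
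$\kappa_{uv}=-D_{uv}D'_{uv}\chi$, and take $\sigma$ from Proposition~\ref{prop:almost}. Here $\sg$ is
identically $1$. By \eqref{eq:decode}, the $r+2$ inversions described by the $\mathbf x_v$ give every
satisfied edge its direction in $D'$.

For the inversion number, let $D$ be an orientation. Use (B) and the kernels
$\kappa_{uv}=-D_{uv}\chi$, and again take $\sigma$ from Proposition~\ref{prop:almost}. Define $D'$ by
$D'_{uv}=\sg(\ell_u,\ell_v)$. This orientation is acyclic, because all its arcs point forward in the
lexicographic order of the pairs $(\ell_v,v)$. By \eqref{eq:decode}, the $r+2$ inversions again give
every satisfied edge its direction in $D'$.

In either case, let $X$ be the set of ends of the edges whose direction still differs from that in
$D'$. Then $|X|\le4\xi m+2\le\alpha_0n$. By Lemma~\ref{lem:sparse}, the graph $G[X]$ satisfies the
hypothesis of Lemma~\ref{lem:repair}. So three inversions of subsets of $X$ reverse exactly the
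remaining edges. In total we have used $r+5$ inversions. This number equals
$\lfloor\Delta/2\rfloor+5$ in (A), and is at most $\Delta/2-\log_2\Delta+12$ in (B).
\end{proof}

\begin{remark}
The proof does not count all solutions. For some constraint systems there are far more than
$q^n2^{-m}$ of them, for instance when all the vectors $z_v$ may be taken from a self-orthogonal
subspace. Cleaning discards such structured families before they can dominate, and this is what allows
one argument to cover every orientation. The proof gives no efficient way to find the inversions, and
we have not optimized the constants. It also relies on the randomness of $G$ and on $\Delta$ being
fixed. It does not settle Conjecture~\ref{conj} for every graph, and it gives no new bound on
$\inv(K_n)$.
\end{remark}

\end{document}
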